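\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cts}{\mathrm{cts}}
\newcommand{\sep}{\mathfrak{S}}
\newcommand{\alggrp}[1]{\underline{#1}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diag}{diag}

\title[On the rigidity of $p$-adic Banach representations]{On the rigidity of $p$-adic Banach representations of $p$-adic reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
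We prove that a linear intertwining operator into a unitary $p$-adic Banach representation, or into a Banach principal series, of an isotropic almost simple $p$-adic group is automatically continuous, provided that the source is admissible or the target has no nonzero finite-dimensional subrepresentation.
We also prove that twisted coinvariants for the cocharacter lattice of a maximal split torus define an exact functor on unitary Banach representations, and we determine its kernel.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ and $C$ be finite extensions of $\Q_p$ and let $G$ be the group of $F$-points of a connected reductive group $\alggrp G$ over $F$.
We study continuous representations of $G$ on Banach spaces over $C$.
Unlike a smooth representation, such a representation has a topology as part of its data, and the theory of Schneider--Teitelbaum \cite{ST} refers to it throughout: subrepresentations are closed and morphisms are continuous.
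There are two main sources of examples.
One consists of the unitary representations, such as those in completed cohomology, which are at the center of the $p$-adic Langlands program.
The other consists of the Banach principal series, whose irreducibility was studied by Abe--Herzig \cite{AH1}, \cite{AH2}.
The aim of this paper is to show that in both cases, and for all groups, the topology is determined by the underlying abstract representation, apart from obvious exceptions.

Let $G^+$ be the subgroup of $G$ generated by the unipotent radicals of its parabolic subgroups.
It is closed and normal, and $G^+=\SL_n(F)$ if $G=\GL_n(F)$.
For a parabolic subgroup $P=LN$ and a Banach representation $\sigma$ of $P$ we put
\[
(\Ind_P^G\sigma)^{\cts}:=\{\phi\colon G\to\sigma\text{ continuous}\mid \phi(gx)=\sigma(x)^{-1}\phi(g)\text{ for }g\in G,\ x\in P\},
\]
with $G$ acting by left translation.
Following \cite{AH2}, this is called a \emph{Banach principal series} when $\sigma$ is inflated from a finite-dimensional representation of $L$.
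It need not be unitary.

\begin{thm}\label{thm:main}
Let $\pi$ be a Banach representation of $G$, and let $\pi'$ be either a unitary Banach representation or a Banach principal series of $G$.
Assume one of the following:
\begin{enumerate}
\item[(a)] $\pi$ is admissible as a representation of $G^+$;
\item[(b)] $\pi'$ has no nonzero finite-dimensional $G^+$-stable subspace.
\end{enumerate}
Then every $G^+$-equivariant $C$-linear map $\pi\to\pi'$ is continuous.
\end{thm}

Some hypothesis is needed, as trivial actions show.
Condition (a) holds for every Banach principal series.
It also holds for every admissible Banach representation with a central character if the adjoint group of $\alggrp G$ has no anisotropic factor, because $Z_GG^+$ is then open in $G$.
We therefore obtain the following.

\begin{cor}\label{cor:ff}
Suppose that the adjoint group of $\alggrp G$ has no anisotropic factor, for example $G=\GL_n(F)$.
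Consider the admissible Banach representations of $G$ with a central character that are either unitary or closed subrepresentations of Banach principal series.
On these, the forgetful functor to $C[G]$-modules is fully faithful.
\end{cor}

Thus two such representations are isomorphic as soon as they are abstractly isomorphic, and each of their algebraic direct summands is closed.

In the unitary case a single element of $G$ suffices.
We call $t\in G$ \emph{hyperbolic} if there are opposite parabolic subgroups $LN$ and $L\overline N$ such that $N$ and $\overline N$ generate $G^+$, $t$ lies in $L$, and all eigenvalues of $\Ad(t)$ on $\Lie(N)$ and of $\Ad(t)^{-1}$ on $\Lie(\overline N)$ have absolute value less than $1$.
An example is $\diag(p,1,\dots,1,p^{-1})\in\GL_n(F)$.

\begin{thm}\label{thm:shift}
Let $t\in G^+$ be hyperbolic, and let $\pi$ be a unitary Banach representation of $G$ with reduction $\overline\pi$.
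\begin{enumerate}
\item The operator $t^2-t+1$ on $\pi$ is an isometry, and $\bigcap_{n\ge0}(t^2-t+1)^n\pi=\pi^{G^+}$.
\item Suppose that $\pi^{G^+}=0$.
If $a$ is a bounded operator on a $p$-adic Banach space $X$, then every additive map $f\colon X\to\pi$ with $fa=tf$ is continuous.
\item If $\overline\pi^{G^+}=0$, then $\pi$ is a completed direct sum of copies of the Tate algebra $C\langle t,t^{-1}\rangle$.
\end{enumerate}
\end{thm}

No admissibility is assumed here.
By (ii), the topology of a unitary Banach representation without $G^+$-fixed vectors depends only on the underlying abelian group and one automorphism of it.

The same method applies to a whole split torus.
Suppose that the relative root system of $\alggrp G$ is irreducible.
Let $\alggrp S$ be a maximal split torus and put
\[
\Lambda:=\{\mu(\varpi_F)\mid\mu\in X_*(\alggrp S)\},\qquad\Lambda_G:=\Lambda\cap Z_G.
\]
For a simple root $\alpha$ let $L_\alpha$ be the corresponding Levi subgroup of semisimple rank one.
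Given a commutative ring $R$, we call a character $\eta\colon\Lambda\to R^\times$ \emph{non-degenerate} if $\eta(\lambda)-1\in R^\times$ for some simple root $\alpha$ and some $\lambda\in\Lambda\cap L_\alpha^+$.
For $\GL_n(F)$ and $\eta=(\eta_1,\dots,\eta_n)\in(\mathcal O_C^\times)^n$, this says that the $\eta_i$ are not all congruent modulo $\varpi_C$.
For a representation $\pi$ we put
\[
\pi_\eta:=\pi\Big/\sum_{\lambda\in\Lambda}(\lambda-\eta(\lambda))\pi,
\]
where no closure is taken.

\begin{thm}\label{thm:torus}
Let $\eta\colon\Lambda\to\mathcal O_C^\times$ be non-degenerate, and let $\pi$ be a unitary Banach representation of $G$ on which $\Lambda_G$ acts via $\eta$.
\begin{enumerate}
\item The quotient $\pi_\eta$ is a Banach space, with reduction $\overline\pi_\eta$.
\item We have $H_i(\Lambda/\Lambda_G,\pi\otimes\eta^{-1})=0$ for all $i>0$.
In particular, the functor $\pi\mapsto\pi_\eta$ is exact.
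\item We have $\pi_\eta=0$ if and only if $G^+$ acts trivially on $\pi$.
\end{enumerate}
\end{thm}

So every such $\pi$ on which $G^+$ acts nontrivially has a nonzero continuous $\eta$-equivariant linear form, and these forms extend from closed subrepresentations.
The analogous statement holds for smooth representations over any coefficient ring, see Theorem~\ref{thm:smooth-torus}.

We do not know of an earlier result like Theorem~\ref{thm:main}, even for $\GL_2(\Q_p)$.
For complex Banach spaces, the continuity of intertwining operators is a classical subject.
See Johnson \cite{Joh1} for a single operator, and \cite{Joh2}, \cite{AEV} for group representations.
We borrow its basic tool, the stability lemma of Jewell--Sinclair \cite{JS}.
Theorem~\ref{thm:torus} has a model for $\GL_2(\Q_p)$.
If $\pi$ is attached by Colmez \cite{Col} to an irreducible two-dimensional Galois representation, then the dual of $\pi_\eta$ is an eigenspace of $\psi$ on a $(\varphi,\Gamma)$-module, hence an Iwasawa cohomology group \cite{CC}.
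Part (ii) is also analogous to the vanishing of cohomology below the rank for higher rank abelian actions on compact manifolds, studied in \cite{KS}, \cite{KK}.

Our results have two limitations.
We do not know whether Theorem~\ref{thm:main} holds when $\pi'$ is an arbitrary non-unitary admissible Banach representation.
We also do not address the question, raised in \cite{AH1}, of extending the irreducibility criterion proved there to $n\ge4$.

Here is an outline of the proofs.
A vector in a smooth representation has a level with respect to $N$ and another with respect to $\overline N$.
We show that dividing the vector by a polynomial in $t$ lowers the first level and does not raise the second.
A vector that can be divided sufficiently often is therefore fixed by $G^+$ (Proposition~\ref{prop:smooth}).
This is a quantitative form of Mautner's lemma.
It uses no Haar measure, so it applies modulo all powers of $p$, and it gives Theorem~\ref{thm:shift}.
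Theorem~\ref{thm:torus} follows by induction on the rank, since coinvariants for a central element of a Levi subgroup form a representation of that Levi subgroup.
They are usually not admissible, so it matters that Proposition~\ref{prop:smooth} holds for all smooth representations.

A non-unitary principal series has no reduction modulo $p$ as a representation of $G$, and we argue differently.
Its evaluation functionals generate a torsion module over the group algebra of a subgroup $\Z[1/p]\rtimes\Z$ of $G$, and this algebra is an Ore domain.
Together with the stability lemma, this shows that the obstruction to continuity is killed by polynomials in many unipotent elements (Proposition~\ref{prop:induced}).
Admissibility then finishes the proof.

\subsection{Notation}

We write $\mathcal O_C$, $\varpi_C$ and $k$ for the ring of integers, a uniformizer and the residue field of $C$, and $\varpi_F$ for a uniformizer of $F$.
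Algebraic groups are underlined, and the same letter without underline denotes the group of $F$-points.
The center of $G$ is $Z_G$.

A Banach representation $\pi$ is \emph{unitary} if its topology is defined by an invariant norm.
We then fix such a norm with values in $\lvert C\rvert$.
We write $\pi^0$ for its unit ball and $\overline\pi:=\pi^0/\varpi_C\pi^0$.
Each $\pi^0/\varpi_C^j\pi^0$ is a smooth representation.

We recall the following from \cite{ST}.
Let $\pi$ be a Banach representation of a $p$-adic Lie group, $K$ an open pro-$p$ subgroup, and $\pi^0$ a $K$-stable unit ball with reduction $\overline\pi$.
Then $\pi$ is admissible if and only if $\overline\pi^K$ is finite-dimensional, or equivalently if the dual of $\overline\pi$ is finitely generated over the noetherian ring $k[[K]]$.
This does not depend on $K$ or $\pi^0$.

\section{Preliminaries}

\subsection{Continuity criterion}

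The two lemmas in this subsection are standard over the complex numbers, see \cite{JS}.
We include proofs in the form that we need.

Let $f\colon X\to Y$ be an additive map between Banach spaces over $\Q_p$.
It is $\Q$-linear.
Scaling by powers of $p$ shows that $f$ is continuous if and only if it is bounded on some ball around $0$.
The closure $\Gamma_f$ of the graph of $f$ is a $\Q_p$-subspace of $X\oplus Y$.
The \emph{separating space} of $f$ is the closed subspace
\[
\sep(f):=\Gamma_f\cap Y=\{y\in Y\mid\text{there are $x_n\to0$ with $f(x_n)\to y$}\}.
\]
If $a$, $b$ are bounded operators on $X$, $Y$ with $fa=bf$, then $b\,\sep(f)\subset\sep(f)$.
In particular, the separating space of an equivariant $C$-linear map between Banach representations is a closed subrepresentation.

\begin{lem}\label{lem:sep}
Let $b\colon Y\to Y'$ be a bounded linear map to a Banach space.
Then $bf$ is continuous if and only if $b\,\sep(f)=0$.
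In particular, $f$ is continuous if and only if $\sep(f)=0$.
\end{lem}
\begin{proof}
The ``only if'' part is clear.
By the open mapping theorem, the first projection induces a topological isomorphism $\Gamma_f/\sep(f)\cong X$.
If $b\,\sep(f)=0$, then $(x,y)\mapsto b(y)$ is a continuous map on $\Gamma_f/\sep(f)$, and it corresponds to $bf$.
\end{proof}

\begin{lem}[Stability lemma]\label{lem:stab}
For $n\ge1$ let $a_n$, $b_n$ be bounded operators on $X$, $Y$ with $fa_n=b_nf$.
Then the decreasing sequence of closed subspaces $\sep_n:=\overline{b_1\cdots b_n\sep(f)}$ is eventually constant.
\end{lem}
\begin{proof}
Suppose not.
After grouping consecutive operators we may assume that $\sep_{n+1}\ne\sep_n$ for all $n$.
After multiplying $a_n$ and $b_n$ by a power of $p$ we may assume that $a_n$ does not increase norms.
Let $q_n\colon Y\to Y/\sep_{n+1}$ be the quotient map.
By Lemma~\ref{lem:sep}, the map $q_nfa_1\cdots a_n=q_nb_1\cdots b_nf$ is discontinuous, whereas $q_nfa_1\cdots a_{n+1}$ is continuous.
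Let $c_n$ be a bound for the latter on the unit ball.

Choose inductively $x_n\in X$ with $\lVert x_n\rVert\le p^{-n}$ and
\[
\lVert q_nf(a_1\cdots a_nx_n)\rVert>\max\Big(n,\ c_n,\ \Big\lVert f\Big(\sum_{j<n}a_1\cdots a_jx_j\Big)\Big\rVert\Big).
\]
Put $x:=\sum_{j\ge1}a_1\cdots a_jx_j$.
For every $n$ we can write
\[
x=\sum_{j<n}a_1\cdots a_jx_j+a_1\cdots a_nx_n+a_1\cdots a_{n+1}y_n\qquad\text{with }\lVert y_n\rVert\le1.
\]
The ultrametric inequality gives $\lVert f(x)\rVert\ge\lVert q_nf(x)\rVert>n$ for all $n$, which is absurd.
\end{proof}

\subsection{Finiteness lemmas}

Let $H$ be a $p$-adic Lie group.
We call $g_1,\dots,g_d\in H$ a \emph{spanning family} if $g_i^{p^n}\to1$ as $n\to\infty$ for each $i$, and the $\log g_i$ span $\Lie(H)$ over $\Q_p$.
For every $n$, the elements $g_i^{p^n}$ then form a spanning family too.
The closed subgroup they generate is a Lie subgroup with Lie algebra $\Lie(H)$, so it is open.

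\begin{lem}\label{lem:finite}
Let $\pi$ be an admissible Banach representation of $H$.
Let $g_1,\dots,g_d$ be a spanning family and $Q_1,\dots,Q_d\in C[T]$ nonzero polynomials.
Then $\bigcap_i\ker Q_i(g_i)$ has finite dimension and $\sum_iQ_i(g_i)\pi$ has finite codimension in $\pi$.
\end{lem}
\begin{proof}
We may replace $Q_i$ by a nonzero multiple, and for every $n$ some nonzero multiple of $Q_i$ is a polynomial in $T^{p^n}$.
So we may assume that all $g_i$ lie in an open pro-$p$ subgroup that stabilizes a unit ball $\pi^0$.
We may also assume that $Q_i\in\mathcal O_C[T]$, with reduction $(T-1)^{e_i}R_i$ and $R_i(1)\ne0$.
Since $g_i$ is locally unipotent on $\overline\pi$, the operator $R_i(g_i)$ is bijective on $\overline\pi$.

Take $n$ with $p^n\ge e_i$ for all $i$, and let $K$ be the open subgroup topologically generated by the $h_i:=g_i^{p^n}$.
On $\overline\pi$ we have $h_i-1=(g_i-1)^{p^n}$.
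Hence the common kernel of the $Q_i(g_i)$ on $\overline\pi$ lies in the finite-dimensional space $\overline\pi^K$.
It contains the reduction of the common kernel on $\pi$, which proves the first claim.

Similarly, $\overline\pi/\sum_iQ_i(g_i)\overline\pi$ is a quotient of $\overline\pi/\sum_i(h_i-1)\overline\pi$.
The dual of the latter is the space of $K$-invariants in a noetherian $k[[K]]$-module, so it is finite-dimensional.
Hence there is a finitely generated $\mathcal O_C$-submodule $E\subset\pi^0$ such that the map
\[
(\pi^0)^d\oplus E\to\pi^0,\qquad(v_1,\dots,v_d,e)\mapsto\sum_iQ_i(g_i)v_i+e
\]
is surjective modulo $\varpi_C$.
By completeness it is surjective.
\end{proof}

\begin{lem}\label{lem:adm-source}
Let $f\colon\pi\to\pi'$ be an $H$-equivariant $C$-linear map between Banach representations, with $\pi$ admissible.
Suppose that $Q_i(g_i)\sep(f)=0$ for a spanning family $(g_i)$ and nonzero polynomials $Q_i$.
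Then $f$ is continuous.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:finite} there is a finite-dimensional subspace $E\subset\pi$ such that the map $\pi^d\oplus E\to\pi$ given by the $Q_i(g_i)$ and the inclusion is surjective, hence open.
Its composition with $f$ is continuous, because each $fQ_i(g_i)=Q_i(g_i)f$ is continuous by Lemma~\ref{lem:sep}.
\end{proof}

\subsection{Hyperbolic elements}\label{sec:hyp}

Let $\alggrp G_1,\dots,\alggrp G_s$ be the isotropic almost $F$-simple factors of the simply connected cover of the derived group of $\alggrp G$.
Each $\Lie(G_i)$ is simple as a Lie algebra over $\Q_p$.
We use two known facts.
\begin{enumerate}
\item[(G1)] The group $G_i$ is generated by the unipotent radicals of any two opposite proper parabolic subgroups, and every proper normal subgroup of $G_i$ is central.
This is due to Borel--Tits, Platonov and Tits, see \cite[I.1.5, I.2.3]{Mar}.
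\item[(G2)] Every proper open subgroup of $G_i$ is compact.
This is a theorem of Tits, see \cite{Pra}.
\end{enumerate}
By (G1), the group $G^+$ is the image of $G_1\times\dots\times G_s$, and it is perfect.
Consequently, if $G^+$ acts trivially on the graded pieces of a finite filtration of a module, then it acts trivially on the module.

For a parabolic subgroup $P=LN$ of $G$, let $P^{(i)}=L^{(i)}N^{(i)}$ be the corresponding parabolic subgroup of $G_i$.
We identify $N$ with $\prod_iN^{(i)}$, and likewise for $\overline N$.
Then $N$ and $\overline N$ generate $G^+$ if and only if $P^{(i)}\ne G_i$ for all $i$.
This holds when $P$ is minimal.
If $\mu_i$ is a cocharacter of $\alggrp G_i$ defining $P^{(i)}\ne G_i$ and $L^{(i)}$, then the image of $(\mu_1(p),\dots,\mu_s(p))$ is a hyperbolic element in $G^+$.

Let $t\in G$ be hyperbolic, with $N$ and $\overline N$ as in the definition.
The exponential map shows that $t^jxt^{-j}\to1$ as $j\to\infty$, uniformly for $x$ in a compact subset of $N$.
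Hence $N$ has a compact open subgroup $N_0$ with $tN_0t^{-1}\subset N_0$.
(Start with any compact open subgroup $N'$ and take $\bigcap_{j\ge0}t^{-j}N't^j$, which is a finite intersection.)
Similarly, $\overline N$ has a compact open subgroup $\overline N_0$ with $t^{-1}\overline N_0t\subset\overline N_0$.
For $j\in\Z$ put
\[
N_j:=t^jN_0t^{-j},\qquad\overline N_j:=t^j\overline N_0t^{-j}.
\]
The $N_j$ decrease and the $\overline N_j$ increase with $j$.
They exhaust $N$, respectively $\overline N$, and form a basis of neighborhoods of $1$ in that group.

\begin{lem}\label{lem:generate}
For all sufficiently large $m$, the closed subgroup generated by $N_{-m}$ and $\overline N_0$ is $G^+$.
\end{lem}
\begin{proof}
Fix $i$ and let $H$ be the inverse image of this closed subgroup in $G_i$.
Its Lie algebra contains $\Lie(N^{(i)})$ and $\Lie(\overline N^{(i)})$.
The $\Q_p$-subalgebra they generate is normalized by $\Lie(L^{(i)})$, so it is a nonzero ideal of $\Lie(G_i)$.
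Therefore $H$ is open.

Using a root of $\alggrp N^{(i)}$, choose a homomorphism $\varphi\colon\SL_2\to\alggrp G_i$ with finite kernel that sends the upper and lower unipotent subgroups into $\alggrp N^{(i)}$ and $\overline{\alggrp N}^{(i)}$.
Take $y\in F^\times$ with $\varphi\left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)\in\overline N_0$, and then $x\in F$ with $\lvert xy\rvert>1$.
For large $m$ we have $\varphi\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)\in N_{-m}$.
The product of the two matrices has trace $2+xy$, so its powers are unbounded.
Hence $H$ is not compact, and $H=G_i$ by (G2).
\end{proof}

\section{Unitary representations}

\subsection{Smooth representations}

We keep the notation of subsection~\ref{sec:hyp}.
Let $R$ be a commutative ring and $\pi$ a smooth $R[G]$-module.
Put
\[
A_j:=\pi^{N_j},\qquad B_j:=\pi^{\overline N_j}\qquad(j\in\Z).
\]
Then $A_j\subset A_{j+1}=tA_j$ and $B_j\supset B_{j+1}=tB_j$.
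By smoothness, $\pi=\bigcup_jA_j=\bigcup_jB_j$.
Stabilizers of vectors are closed, so Lemma~\ref{lem:generate} provides an integer $m$ with
\begin{equation}\label{eq:gap}
A_j\cap B_l=t^l(A_{j-l}\cap B_0)=\pi^{G^+}\qquad\text{whenever }j-l\le-m.
\end{equation}

\begin{prop}\label{prop:smooth}
Let $Q\in R[T]$ have degree $e\ge1$, with leading coefficient and constant term in $R^\times$.
Then $\ker Q(t)$ and $\bigcap_{n\ge0}Q(t)^n\pi$ are both contained in $\pi^{G^+}$.
\end{prop}
\begin{proof}
We first show that for $w\in\pi$ and $j,l\in\Z$,
\begin{equation}\label{eq:level}
Q(t)w\in A_j\cap B_l\quad\Longrightarrow\quad w\in A_{j-e}\cap B_l.
\end{equation}
Suppose that $w\in A_i$ with $i+e>j$.
Then $Q(t)w$ and $w,tw,\dots,t^{e-1}w$ all lie in $A_{i+e-1}$.
As the leading coefficient is a unit, $t^ew\in A_{i+e-1}$, that is, $w\in A_{i-1}$.
By descending induction, $w\in A_{j-e}$.
Next suppose that $w\in B_i$ with $i<l$.
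Then $Q(t)w$ and $tw,\dots,t^ew$ all lie in $B_{i+1}$.
As the constant term is a unit, $w\in B_{i+1}$.
By induction, $w\in B_l$.
This proves \eqref{eq:level}.

If $Q(t)w=0$, then \eqref{eq:level} applies with any $j$ and $l$, so $w\in\pi^{G^+}$ by \eqref{eq:gap}.
Now let $v\in\bigcap_nQ(t)^n\pi$.
Choose $j$, $l$ with $v\in A_j\cap B_l$, and $n$ with $j-ne-l\le-m$.
Write $v=Q(t)^nw$.
Applying \eqref{eq:level} $n$ times gives $w\in A_{j-ne}\cap B_l=\pi^{G^+}$.
This submodule is $G$-stable, so it contains $v$.
\end{proof}

\begin{prop}\label{prop:free}
If $R$ is a field and $\pi^{G^+}=0$, then $\pi$ is a free $R[t,t^{-1}]$-module.
\end{prop}
\begin{proof}
Put $V_j:=A_j\cap B_0$, so that $t^lV_j=A_{j+l}\cap B_l$.
By \eqref{eq:gap}, $V_j=0$ for $j\le-m$.
Let $W_j$ be a complement of $V_{j-1}+tV_{j-1}$ in $V_j$.
We claim that $\pi=\bigoplus_{j,l}t^lW_j$.

By induction on $j$, the sum contains every $V_j$.
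It therefore contains every $t^lV_j$, and these exhaust $\pi$.
Suppose that $\sum t^lw_{j,l}=0$ with $w_{j,l}\in W_j$ not all zero.
Among the nonzero terms choose one for which $i:=j+l$ is maximal and, subject to this, $l$ is minimal.
Every other term lies in $A_{i-1}$ or in $A_i\cap B_{l+1}$.
Thus $t^lw_{j,l}=x+y$ with $x\in A_{i-1}$ and $y\in A_i\cap B_{l+1}=t^{l+1}V_{j-1}$.
Then $x=t^lw_{j,l}-y$ lies in $B_l$, so $x\in t^lV_{j-1}$.
Hence $w_{j,l}\in V_{j-1}+tV_{j-1}$, which contradicts the choice of $W_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shift}}

Let $t\in G^+$ be hyperbolic, let $\pi$ be a unitary Banach representation, and put $Q:=T^2-T+1$.
By Proposition~\ref{prop:smooth}, the kernel of $Q(t)$ on $\overline\pi$ lies in $\overline\pi^{G^+}$.
There $Q(t)$ acts as $Q(1)=1$.
So $Q(t)$ is injective on $\overline\pi$, which means that it is an isometry of $\pi$.

Let $v\in\pi^0\cap\bigcap_nQ(t)^n\pi$.
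As $Q(t)$ is an isometry, $v\in Q(t)^n\pi^0$ for all $n$.
Proposition~\ref{prop:smooth}, applied to $\pi^0/\varpi_C^j\pi^0$, shows that $v$ is fixed by $G^+$ modulo $\varpi_C^j$.
This holds for every $j$, so $v\in\pi^{G^+}$.
Conversely, $Q(t)$ is the identity on $\pi^{G^+}$.
This proves (i).

For later use we prove a slightly stronger form of (ii).
If $f\colon X\to\pi$ is additive and $fa=tf$, then without any assumption on $\pi^{G^+}$ we have
\begin{equation}\label{eq:sep-unitary}
\sep(f)\subset\pi^{G^+}.
\end{equation}
Indeed, $fQ(a)=Q(t)f$ because $Q\in\Z[T]$.
The subspaces $Q(t)^n\sep(f)$ are closed, as $Q(t)$ is an isometry.
By Lemma~\ref{lem:stab}, $Q(t)^n\sep(f)=Q(t)^{n+1}\sep(f)$ for some $n$.
Since $Q(t)$ is injective, we get $\sep(f)=Q(t)\sep(f)$.
Now \eqref{eq:sep-unitary} follows from (i), and (ii) follows from Lemma~\ref{lem:sep}.

For (iii), Proposition~\ref{prop:free} gives a basis of $\overline\pi$ over $k[t,t^{-1}]$.
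Lifting it gives a map to $\pi^0$ from the $\varpi_C$-adic completion of a free $\mathcal O_C[t,t^{-1}]$-module.
Both sides are complete and torsion-free over $\mathcal O_C$, and the map is bijective modulo $\varpi_C$.
So it is bijective.\qed

\subsection{Split tori}

In this subsection the relative root system of $\alggrp G$ is irreducible.
Equivalently, $s=1$ in the notation of subsection~\ref{sec:hyp}.

\begin{thm}\label{thm:smooth-torus}
Let $R$ be a commutative ring and $\eta\colon\Lambda\to R^\times$ a non-degenerate character.
Let $\pi$ be a smooth $R[G]$-module on which $\Lambda_G$ acts via $\eta$.
Then $H_i(\Lambda/\Lambda_G,\pi\otimes\eta^{-1})=0$ for all $i>0$.
Moreover, $\pi_\eta=0$ if and only if $G^+$ acts trivially on $\pi$.
\end{thm}
\begin{proof}
Fix a simple root $\alpha$ and $\lambda_0\in\Lambda\cap L_\alpha^+$ with $\eta(\lambda_0)-1\in R^\times$.
We argue by induction on the number $r$ of simple roots.

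If $r=1$, put $\beta:=\alpha$.
If $r\ge2$, let $\beta\ne\alpha$ be an end of the Dynkin diagram.
Let $P=LN$ be the standard parabolic subgroup whose Levi subgroup has the simple roots other than $\beta$.
For $r\ge2$ the root system of $\alggrp L$ is irreducible and contains $\alpha$, so $\eta$ is non-degenerate for $L$.
For $r=1$ we have $\Lambda_L=\Lambda$.

The group $\Lambda_L/\Lambda_G$ is infinite cyclic.
Choose $z\in\Lambda_L$ that generates it and satisfies $\lvert\beta(z)\rvert<1$.
Then $z$ is hyperbolic in $G$.
Put $\delta:=z-\eta(z)$, and let $\pi_1$ and $\pi_0$ be the kernel and the cokernel of $\delta$ on $\pi$.
These are smooth $R[L]$-modules on which $\Lambda_L$ acts via $\eta$.
The Hochschild--Serre spectral sequence gives exact sequences
\[
H_{i-1}(\Lambda/\Lambda_L,\pi_1\otimes\eta^{-1})\to H_i(\Lambda/\Lambda_G,\pi\otimes\eta^{-1})\to H_i(\Lambda/\Lambda_L,\pi_0\otimes\eta^{-1}).
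\]
Let $i>0$.
The right-hand term vanishes, trivially if $r=1$ and by induction if $r\ge2$.
By Proposition~\ref{prop:smooth} we have $\pi_1\subset\pi^{G^+}$, so $\lambda_0$ acts on $\pi_1\otimes\eta^{-1}$ as the scalar $\eta(\lambda_0)^{-1}$.
An abelian group acts trivially on its own homology, so the left-hand term is killed by the unit $\eta(\lambda_0)^{-1}-1$.
This proves the first assertion.

If $G^+$ acts trivially on $\pi$, then $\lambda_0-\eta(\lambda_0)$ is bijective on $\pi$, so $\pi_\eta=0$.
Suppose now that $G^+$ acts nontrivially.
By Proposition~\ref{prop:smooth},
\begin{equation}\label{eq:separated}
\bigcap_{n\ge0}\delta^n\pi\subset\pi^{G^+}\ne\pi,
\end{equation}
and in particular $\pi_0\ne0$.
If $r=1$, then $\pi_\eta=\pi_0$ and we are done.

Let $r\ge2$.
As $\pi_\eta=(\pi_0)_\eta$, by induction it suffices to show that $L^+$ acts nontrivially on $\pi_0$.
Assume the contrary.
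Each $\delta^n\pi/\delta^{n+1}\pi$ is a quotient of $\pi_0$ as a representation of $L$.
Since $L^+$ is perfect, it acts trivially on $\pi/\delta^n\pi$ for every $n$.
By \eqref{eq:separated} it acts trivially on $\pi/\pi^{G^+}$, and hence, again by perfectness, on $\pi$.
So the kernel of the action of $G^+$ on $\pi$ is an infinite normal subgroup.
By (G1) it equals $G^+$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
The group $\Lambda/\Lambda_G$ is free abelian of finite rank.
Let $(K_\bullet,d)$ be the Koszul complex that computes its homology with coefficients in $\pi^0\otimes\eta^{-1}$.
Its terms are finite sums of copies of $\pi^0$, so they are $\varpi_C$-adically complete and torsion-free.
By Theorem~\ref{thm:smooth-torus}, the complex $K_\bullet/\varpi_C$ is exact in positive degrees.

A cycle $c$ of positive degree can therefore be written as $db+\varpi_Cc'$, and $c'$ is again a cycle.
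Iterating and passing to the limit shows that $c$ is a boundary.
Inverting $p$ gives (ii).

The $\varpi_C$-torsion of $H_0(K_\bullet)$ is a quotient of $H_1(K_\bullet/\varpi_C)=0$.
Hence $dK_1\cap\varpi_C^nK_0=\varpi_C^ndK_1$ for all $n$.
As $K_1$ is complete, it follows that $dK_1$ is closed in $K_0$.
So $H_0(K_\bullet)$ is complete and torsion-free, with reduction $\overline\pi_\eta$.
This proves (i).

By (i) and Theorem~\ref{thm:smooth-torus}, we have $\pi_\eta=0$ if and only if $G^+$ acts trivially on $\overline\pi$.
As $G^+$ is perfect, this holds if and only if it acts trivially on all $\pi^0/\varpi_C^j\pi^0$, that is, on $\pi$.
\end{proof}

Theorem~\ref{thm:smooth-torus} also has a consequence for complex representations.

\begin{cor}
Let $\alggrp G$ be split and almost simple.
Let $\chi\colon S\to\mathbb C^\times$ be a smooth character with $\chi\circ\alpha^\vee\ne1$ for some simple root $\alpha$.
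Then $\Ext^i_S(\pi,\chi)=0$ for all $i>0$ and all smooth complex representations $\pi$ of $G$.
\end{cor}
\begin{proof}
The uniformizers generate $F^\times$, so we can choose $\varpi_F$ with $\chi(\alpha^\vee(\varpi_F))\ne1$.
Then $\chi|_\Lambda$ is non-degenerate.
Since $S$ is the product of $\Lambda$ and a compact group, $\Ext^i_S(\pi,\chi)$ is dual to a direct summand of $H_i(\Lambda,\pi\otimes\chi^{-1})$.
\end{proof}

\section{Principal series}

\subsection{The separating space in a parabolic induction}

In the following proposition the inducing representation need not be finite-dimensional, admissible or unitary.

\begin{prop}\label{prop:induced}
Let $P=LN$ be a parabolic subgroup with $P^{(i)}\ne G_i$ for all $i$.
Let $\sigma$ be a Banach representation of $P$ on which every element of $Z_L$ satisfies a nonzero polynomial equation.
Let $\pi$ be a Banach representation of $G$ and $f\colon\pi\to(\Ind_P^G\sigma)^{\cts}$ a $G^+$-equivariant $C$-linear map.
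Then there are a spanning family $g_1,\dots,g_d$ in $G^+$ and nonzero $Q_1,\dots,Q_d\in C[T]$ such that $Q_j(g_j)\sep(f)=0$ for all $j$.
\end{prop}
\begin{proof}
Write $\sep:=\sep(f)$ and fix $1\le i\le s$.
Let $\mu$ be a cocharacter of $\alggrp G_i$ defining $P^{(i)}$ and $L^{(i)}$, and let $t\in Z_L\cap G^+$ be the image of $\mu(p)$.
Let $\xi\in\Lie(G_i)$ be a nonzero vector of the lowest $\mu$-weight $e<0$.
Put $u(x):=\exp(x\xi)\in\overline N$ for $x\in\Q_p$.
Then $u(x)$ is central in $\overline N$, and $tu(x)t^{-1}=u(p^ex)$.

The elements $t$ and $u(x)$ for $x\in\Z[1/p]$ generate a subgroup $\Z[1/p]\rtimes\Z$ of $G^+$.
Its group algebra $\mathcal A$ over $C$ is a skew Laurent polynomial ring in $t$ over the commutative domain $\mathcal A_0:=C[\Z[1/p]]$.
Hence $\mathcal A$ is a left and right Ore domain.
It acts by bounded operators on the source and on the target of $f$, and $f$ is $\mathcal A$-linear.

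The continuous dual of $(\Ind_P^G\sigma)^{\cts}$ is a right $\mathcal A$-module.
Let $D$ be the submodule generated by the forms $\phi\mapsto\lambda(\phi(1))$, where $\lambda$ runs through the continuous dual of $\sigma$.
We have $(t\phi)(1)=\sigma(t)\phi(1)$, so these generators are killed by a nonzero polynomial in $t$.
Over an Ore domain the torsion elements form a submodule.
Therefore every element of $D$ is killed by a nonzero element of $\mathcal A$.

Put
\[
I:=\{a\in\mathcal A\mid\ell(a\sep)=0\text{ for all }\ell\in D\}.
\]
This is a two-sided ideal, since $\sep$ and $D$ are $\mathcal A$-stable.
We claim that $I\ne0$.
There is a nonzero $a\in\mathcal A$ such that
\[
\overline{ab\,\sep}=\overline{a\,\sep}\qquad\text{for all nonzero }b\in\mathcal A.
\]
Indeed, otherwise we could choose nonzero $b_1,b_2,\dots$ in the domain $\mathcal A$ for which the spaces $\overline{b_1\cdots b_n\sep}$ strictly decrease, contrary to Lemma~\ref{lem:stab}.
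Given $\ell\in D$, choose $b\ne0$ with $(\ell a)b=0$.
Then $\ell$ vanishes on $\overline{ab\,\sep}=\overline{a\,\sep}$.
Thus $a\in I$, which proves the claim.

Next we show that $I\cap\mathcal A_0\ne0$.
Choose $c=\sum_{j=0}^nc_jt^j\in I$ with $c_j\in\mathcal A_0$, $c_0c_n\ne0$ and $n$ minimal.
Then
\[
cu(1)-u(1)c=\sum_{j=1}^nc_j\big(u(p^{ej})-u(1)\big)t^j
\]
lies in $I$.
If $n>0$ it is nonzero, and multiplying it on the right by a negative power of $t$ contradicts the minimality of $n$.
So $n=0$.

The element $c_0$ is a nonzero Laurent polynomial in $u:=u(p^{-l})$ for some $l$.
Hence $Q(u)\in I$ for some nonzero $Q\in C[T]$.
By the Hahn--Banach theorem, $(Q(u)\phi)(1)=0$ for all $\phi\in\sep$.
We apply this to $\overline n^{-1}\phi$ for $\overline n\in\overline N$.
As $u$ commutes with $\overline n$, the function $Q(u)\phi$ vanishes on $\overline N$, hence on the dense subset $\overline NP$ of $G$.
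Therefore $Q(u)\sep=0$.

Since $\sep$ is $G^+$-stable, we get $Q(gug^{-1})\sep=0$ for all $g\in G^+$.
The logarithms of these conjugates span a nonzero ideal of the $\Q_p$-Lie algebra $\Lie(G_i)$, hence all of it.
Taking finitely many of them for each $i$ gives the required spanning family.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $f\colon\pi\to\pi'$ be $G^+$-equivariant and $C$-linear.

Suppose first that $\pi'$ is unitary.
The group $G^+$ contains a hyperbolic element, so $\sep(f)\subset(\pi')^{G^+}$ by \eqref{eq:sep-unitary}.
In case (b) this space is zero, and $f$ is continuous by Lemma~\ref{lem:sep}.
In case (a) we apply Lemma~\ref{lem:adm-source} with $H=G^+$, any spanning family, and $Q_i=T-1$.

Now suppose that $\pi'=(\Ind_P^G\sigma)^{\cts}$ with $\sigma$ finite-dimensional.
Let $B\subset P$ be a minimal parabolic subgroup.
Then $\pi'$ is a closed subrepresentation of $(\Ind_B^G\sigma|_B)^{\cts}$, to which Proposition~\ref{prop:induced} applies.
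So $Q_j(g_j)\sep(f)=0$ for a spanning family $(g_j)$ in $G^+$ and nonzero polynomials $Q_j$.
In case (a), the map $f$ is continuous by Lemma~\ref{lem:adm-source}.

For case (b), let $K$ be a compact open subgroup of $G^+$.
As $G^+$ acts transitively on the compact space $G/B$, the group $K$ has finitely many orbits on it.
Hence $\pi'$ is isomorphic to a closed $K$-subrepresentation of a finite sum of copies of the space of continuous functions $K\to C$.
So $\pi'$ is admissible as a representation of $G^+$.
By Lemma~\ref{lem:finite}, the $G^+$-stable subspace $\sep(f)$ is finite-dimensional.
It is zero by (b), and $f$ is continuous.\qed

\end{document}
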